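\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{add}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spt}{Spt}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\ew}{\overset{\sim}{\longleftarrow}}
\newcommand{\we}{\overset{\sim}{\longrightarrow}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\xp}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

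\begin{document}
\title{Ring completion of rig categories by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baas, Dundas, Richter and Rognes proved that every rig category has an
additive group completion which is a simplicial rig category, commutative
if the original one is. We give a short proof of their theorem. After
passing to a free resolution, we adjoin an object $t$ and an edge joining
$0$ to $1\oplus t$. This creates negatives. It does not change the
associated spectrum, because the substitution $x\mapsto 1\oplus t$
preserves the leading terms of polynomials.
\end{abstract}

\maketitle

\section{Introduction and main result}

It is easy to adjoin negatives to a rig, and much less easy to adjoin them
to a rig category. The classical model for the group completion of a
symmetric monoidal groupoid $\M$ is the Grayson--Quillen category $(-\M)\M$
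of formal differences \cite{GQ}. Thomason \cite{Th1} observed that the
usual formula for the product of two differences fails to define a functor
on it. The multiplicative infinite loop space machines of May \cite{M},
Elmendorf--Mandell \cite{EM} and Gepner--Groth--Nikolaus \cite{GGN} avoid
the problem by returning a ring space or a ring spectrum.

A completion that is again a simplicial rig category was found by Baas,
Dundas, Richter and Rognes \cite{BDRR}, who applied it to $2$-vector
bundles in \cite{BDRR2}. Their proof, which to our knowledge has remained
the only one, iterates the group completion over cubes of all dimensions
and assembles the results by Thomason's homotopy colimit \cite{Th2}. It
calls for a theory of graded rig categories, a long verification that the
homotopy colimit inherits a multiplication, a derived homotopy colimit to
restore the zero, Thomason's comparison with homotopy colimits of spectra,
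and B\"okstedt's lemma. The proof given here uses none of these.

We keep the terminology of \cite{BDRR}. All categories are small.

\begin{defn}
A functor is an \emph{unstable equivalence}, marked $\sim$, if it becomes a
homotopy equivalence on passing to classifying spaces $|-|$. A lax
symmetric monoidal functor is a \emph{stable equivalence} if it becomes an
equivalence on passing to the associated spectra $\Spt(-)$. For simplicial
categories one also realizes in the simplicial direction.
\end{defn}

A \emph{rig category} has a symmetric monoidal structure $(\oplus,0)$, a
monoidal structure $(\otimes,1)$, and natural isomorphisms expressing
distributivity and annihilation by $0$, subject to Laplaza's axioms; see
\cite{L1} or \cite[Definition~I.2.1.2]{JY}. In a \emph{commutative} rig
category $\otimes$ is symmetric as well. We refer to all the structural
isomorphisms as \emph{constraints}. A \emph{lax morphism} is a functor $f$
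with natural maps
$$
fa\oplus fb\to f(a\oplus b),\qquad fa\otimes fb\to f(a\otimes b),\qquad
0\to f0,\qquad 1\to f1
$$
that are compatible with all the constraints. It is \emph{strict} if these
maps are identities. A simplicial rig category $\R$ is a \emph{simplicial
ring category} if the rig $\pi_0|\R|$ is a ring.

\begin{thm}[Baas--Dundas--Richter--Rognes]\label{thm:main}
To every simplicial rig category $\R$ one can naturally associate a diagram
of simplicial rig categories
$$
\R\overset{\epsilon}{\lla} Z\R\overset{\sigma}{\lra}\bar\R
$$
with the following properties.
\begin{enumerate}
\item $\bar\R$ is a simplicial ring category.
\item $\epsilon$ is an unstable equivalence.
\item $\sigma$ is a stable equivalence.
\item Suppose that, in each degree, $\R$ is a groupoid whose translations
$a\oplus(-)$ are faithful. Then $\bar\R$ and $(-\R)\R$ are joined by a
natural chain of unstable equivalences of $Z\R$-modules.
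\end{enumerate}
\end{thm}

\begin{add}\label{add:main}
The theorem also holds with commutative rig categories in place of rig
categories throughout.
\end{add}

The simplicial operators, and the morphisms to which naturality refers, may
be taken to be all strict or all lax. We prove both versions. Our $Z\R$ and
$\bar\R$ are not the models used in \cite{BDRR}. Applied to finite sets, to
finitely generated free modules over a commutative ring, and to complex
vector spaces, with their isomorphisms, the addendum gives simplicial
commutative ring categories whose spectra are the sphere spectrum, free
algebraic $K$-theory, and $ku$.

\subsection{Outline of proof}
An ordinary commutative rig $R$ can be written as $R[x]/(x=0)$, and its
ring completion as $R[t]/(1+t=0)$. The substitution
$$
R[x]\lra R[t],\qquad x\longmapsto 1+t,
$$
takes the first relation to the second. Since $(1+t)^n$ is $t^n$ plus terms
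of lower degree, the substitution is unitriangular. It therefore becomes an
isomorphism after additive group completion.

Our proof is this observation, with two adjustments. We resolve $\R$ by
free rig categories, so that polynomials and their degrees can be read off
directly. We also impose each relation by attaching an edge instead of
passing to a quotient. Thus $Z\R$ has a free variable $x$ and an edge from
$0$ to $x$, while $\bar\R$ has a free variable $t$ and an edge from $0$ to
$1\oplus t$. The first edge can be contracted, and the second makes $t$ a
negative of $1$. In each simplicial degree $\sigma$ is the substitution
above, and it is a stable equivalence by the five lemma. Both $Z\R$ and
$\bar\R$ are degreewise free rig categories, so there is no new
multiplication to construct.

The tools are old. Free resolutions are used in this subject by Thomason
\cite{Th2} and in \cite[\S4]{BDRR}. Attaching an edge is an instance of the
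two-sided bar construction, and its additive counterpart is Thomason's
mapping cone of the diagonal \cite[\S5]{Th2}, from which \cite{BDRR} starts.
What we add is to attach the edge in rig categories, and to control the
result by unitriangularity.

\subsection{Plan}
Section~\ref{sec:free} describes free rig categories, and
section~\ref{sec:change} treats the change of variable. The ring completion
is constructed in section~\ref{sec:completion}. In these three sections all
morphisms of rig categories, including simplicial operators, are strict.
Section~\ref{sec:lax} deduces the lax version by a formal argument.

Theorem~\ref{thm:main} and Addendum~\ref{add:main} are proved together. For
the addendum, read ``commutative rig category'' for ``rig category'' from
now on.

\section{Free rig categories}\label{sec:free}

Up to equivalence, a free rig category consists of sums of products of
generators. This is a known form of Laplaza's coherence theorem (compare
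\cite{CDH}), and we derive the version we need.

\subsection{Polynomials and expressions}
Let $P\C$ be the free permutative category on a category $\C$. Its objects
are finite, possibly empty, lists of objects of $\C$. A morphism
$(c_1,\dots,c_n)\to(c'_1,\dots,c'_n)$ is a permutation $\pi$ together with
morphisms $c_i\to c'_{\pi(i)}$. The category $M\C$ of \emph{monomials} is
$P\C$ in the commutative case, and otherwise the subcategory where
$\pi=\id$. Monomials are multiplied by concatenation.

The objects of $PM\C$ are called \emph{polynomials}. They are added by
concatenation and multiplied by the rule
$(m_i)_i\otimes(m'_j)_j=(m_im'_j)_{(i,j)}$, in lexicographic order, and
likewise for morphisms. The constraints are given by the canonical
bijections of index sets. For the multiplicative symmetry one also uses
$m_im'_j\cong m'_jm_i$. This makes $PM\C$ a rig category: each axiom holds
on index sets because finite sets form a commutative rig category, and on
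each monomial because $M\C$ is strict monoidal (resp.~permutative).

An \emph{expression} is a formal bracketed term built from $0$, $1$ and the
objects of $\C$ by $\oplus$ and $\otimes$. Evaluating an expression $e$ in
$PM\C$ gives its \emph{expansion} $\xp e$.

\begin{defn}
Let $F\C$ be the rig category whose objects are the expressions, added and
multiplied formally, and whose morphisms are
$F\C(e,e')=PM\C(\xp e,\xp{e'})$. Composition, the operations on morphisms
and the constraints are those of $PM\C$.
\end{defn}

Expansion $F\C\to PM\C$ is thus a strict morphism and an equivalence of
categories. Translations in $F\C$ are faithful, since $\alpha$ can be read
off from $\id\oplus\alpha$. If $\C$ is a groupoid, then so is $F\C$.

\subsection{The universal property}
A \emph{path} between two expressions is a finite sequence of steps, each
of which formally applies a constraint or its inverse to a subexpression.
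Distributivity is used only in the direction that multiplies out. Once the
letters are assigned objects of a rig category, a path has a value there.

\begin{thm}[Laplaza]\label{thm:coh}
Suppose that two paths with the same source and target have the same value
in $PM(*)$ when every letter is assigned the generator; that is, they
permute monomials and their factors in the same way. Then they have the
same value in every rig category.
\end{thm}

This is the second coherence theorem \cite{L2}, as stated in
\cite[Theorems~I.4.4.3 and~I.4.5.8]{JY} for the commutative and the general
case. There $PM(*)$ appears as the (additive) distortion category.

\begin{prop}\label{prop:free}
A functor $f\colon\C\to\R$ to a rig category extends uniquely to a strict
morphism $\hat f\colon F\C\to\R$.
\end{prop}

\begin{proof}
Regard polynomials as expressions by bracketing to the left. For each
expression $e$, multiplying out and rebracketing gives a path
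$n_e\colon e\to\xp e$ whose value in $PM\C$ is the identity. Call a
morphism of polynomials \emph{straight} if all its permutations are
identities, so that it is a sum of products of morphisms of $\C$. Every
morphism of polynomials is a straight one followed by a rearrangement of
terms and factors. Hence every $\alpha\colon e\to e'$ in $F\C$ has the form
\begin{equation}\label{eq:factor}
\alpha=n_{e'}^{-1}\circ w\circ s\circ n_e,
\end{equation}
where $s$ is straight and $w$ is the value of a path. This proves
uniqueness.

By Mac\,Lane's coherence theorem \cite[VII.2, XI.1]{ML}, applied first to
$\otimes$ and then to $\oplus$, evaluation of polynomials is a functor
$g\colon PM\C\to\R$. It sends a straight morphism to the corresponding sum
of products, and a rearrangement to the value in $\R$ of a path realizing
it. Let $\hat f(e)$ and $\nu_e\colon\hat f(e)\to g\xp e$ be the values of
$e$ and $n_e$ in $\R$, and put
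$$
\hat f(\alpha)=\nu_{e'}^{-1}\circ g(\alpha)\circ\nu_e .
$$
This is a functor. By Theorem~\ref{thm:coh} it agrees with $g$ on
polynomials, and it sends the value of any path in $F\C$ to the value of
that path in $\R$. In particular it extends $f$ and preserves the
constraints.

It remains to see that $\hat f$ preserves sums and products of morphisms.
For values of paths and their inverses this follows from what was just
said. By \eqref{eq:factor} we are left with two straight morphisms
$s\colon p\to p'$ and $s'\colon r\to r'$. We may compute
$\nu_{p\otimes r}$ by first distributing, with the monomials of $p$ and $r$
kept intact, and then rebracketing. Naturality of these constraints in $\R$
gives
$$
g(s\otimes s')\circ\nu_{p\otimes r}
=\nu_{p'\otimes r'}\circ\bigl(g(s)\otimes g(s')\bigr),
$$
as required. The argument for $\oplus$ is the same, with rebracketing only.
\end{proof}

For $\A=F\C$ and a set $X$ we write $\A[X]=F(\C\sqcup X)$. By the
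proposition, a strict morphism out of $\A[X]$ amounts to a strict morphism
out of $\A$ and a choice of image for each element of $X$.

\subsection{The free resolution}
The proposition also makes $F$ a comonad on rig categories. For a
simplicial rig category $\R$, let $\B$ be the diagonal of the associated
resolution, so that
$$
\B_q=F^{q+1}\R_q .
$$

\begin{lem}\label{lem:res}
The augmentation $\B\to\R$ is an unstable equivalence.
\end{lem}

\begin{proof}
For fixed $p$, the inclusions $\C\to F\C$ give the augmented simplicial
category $F^{\bullet+1}\R_p\to\R_p$ an extra degeneracy. Its augmentation
is therefore an unstable equivalence. Now realize in the direction of $p$.
\end{proof}

\section{A change of variable}\label{sec:change}

Write $K_*\M=\pi_*\Spt\M$. We use three standard properties of the spectrum
of a symmetric monoidal category; see \cite{Se}, \cite{MS} and
\cite[Appendix]{Th2}.
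\begin{enumerate}
\item[(K1)] $K_*$ preserves finite products and increasing unions.
\item[(K2)] A degreewise stable equivalence of simplicial symmetric
monoidal categories is a stable equivalence.
\item[(K3)] For $\M$ simplicial or not, $\Spt\M$ is connective and the
natural map $|\M|\to\Omega^\infty\Spt\M$ is a group completion: on homology
it is the localization at $\pi_0|\M|$. Hence a lax symmetric monoidal
functor that is an unstable equivalence is a stable equivalence, and the
converse holds if $\pi_0$ of both source and target is a group.
\end{enumerate}

\begin{lem}\label{lem:key}
For any category $\C$, the strict morphism
$\sigma\colon(F\C)[x]\to(F\C)[t]$ that fixes $F\C$ and sends $x$ to
$1\oplus t$ is a stable equivalence.
\end{lem}

\begin{proof}
Rename $x$ as $t$, so that $\sigma$ is an endomorphism of $\A=(F\C)[t]$.
The \emph{degree} of a monomial is its number of factors $t$. There are no
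morphisms between monomials of different degrees. Let $\A_n\subseteq\A$ be
the full subcategory of expressions whose expansions contain only monomials
of degree at most $n$. These subcategories are closed under $\oplus$, their
union is $\A$, and $\A_{-1}$ is equivalent to the trivial category.

Let $\cH_n$ be the category of polynomials all of whose monomials have
degree $n$, and let $\ell_n\colon\A\to\cH_n$ expand an expression and
discard the monomials of other degrees. Then
$$
(\ell_0,\dots,\ell_n)\colon\A_n\lra\cH_0\times\dots\times\cH_n
$$
is strict symmetric monoidal and an equivalence of categories. By (K1) the
sequence $0\to K_*\A_{n-1}\to K_*\A_n\to K_*\cH_n\to0$ is exact.

On expansions, $\sigma$ replaces a monomial of degree $k$ by the $2^k$
monomials obtained by deleting a subset of its factors $t$. If a morphism
$\alpha$ matches the monomial $m$ with $m'$, then $\sigma(\alpha)$ matches
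each deletion from $m$ with the corresponding deletion from $m'$, and acts
as $\alpha$ on the surviving factors. Indeed, this rule respects
composition, $\oplus$ and $\otimes$, and is correct for the constraints and
the morphisms of $\C$, so it is correct by \eqref{eq:factor}. The monomials
from which nothing is deleted keep their relative order, and every other
deletion lowers the degree. Hence $\sigma(\A_n)\subseteq\A_n$, and
$\ell_n\sigma=\ell_n$ on $\A_n$. We obtain a commutative diagram
$$
\xymatrix{
0\ar[r]&K_*\A_{n-1}\ar[r]\ar[d]^{\sigma}&K_*\A_n\ar[r]^{\ell_n}\ar[d]^{\sigma}
 &K_*\cH_n\ar[r]\ar@{=}[d]&0\\
0\ar[r]&K_*\A_{n-1}\ar[r]&K_*\A_n\ar[r]^{\ell_n}&K_*\cH_n\ar[r]&0 .
}
$$
By induction and the five lemma, $\sigma$ is an isomorphism on each
$K_*\A_n$. By (K1) it is an isomorphism on $K_*\A$.
\end{proof}

\section{The ring completion}\label{sec:completion}

\subsection{Attaching an edge}
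Let $\R$ be a simplicial rig category, with free resolution $\B$. The
$q$-simplices of $\Delta^1$ are the monotone maps $u\colon[q]\to[1]$. We
denote the two constant ones by $\underline0$ and $\underline1$.

\begin{defn}
Let $X_q$ consist of one variable $x_u$ for each non-constant
$u\in\Delta^1_q$, and put
$$
Z_q\R=\B_q[X_q][x],\qquad \bar\R_q=\B_q[X_q][t].
$$
Extend the notation $x_u$ to constant $u$ by setting
$$
x_{\underline0}=0\ \text{ in both},\qquad
x_{\underline1}=x\ \text{ in }Z_q\R,\qquad
x_{\underline1}=1\oplus t\ \text{ in }\bar\R_q .
$$
A monotone map $\theta\colon[p]\to[q]$ acts by the strict morphism
$\theta^*$ that extends its action on $\B_q$, fixes $x$ (resp.~$t$), and
sends each variable $x_u\in X_q$ to $x_{u\theta}$.
\end{defn}

Since $\theta^*$ is strict, the formula $\theta^*x_u=x_{u\theta}$ holds for
constant $u$ too. Hence $(\theta\theta')^*=\theta'^*\theta^*$ on $\B_q$ and
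on the variables, and therefore everywhere. So $Z\R$ and $\bar\R$ are
simplicial rig categories.

Let $\sigma\colon Z\R\to\bar\R$ fix $\B_q[X_q]$ and send $x$ to
$1\oplus t$. It sends $x_u$ to $x_u$ for every $u$, so it is simplicial.
Let $\kappa\colon Z\R\to\B$ fix $\B$ and send every $x_u$ to $0$, and let
$\epsilon$ be $\kappa$ followed by the augmentation $\B\to\R$. All of this
is functorial in $\R$.

\begin{proof}[Proof of parts (1)--(3)]
(1) The non-constant $u\in\Delta^1_1$ gives an object $x_u$ of $\bar\R_1$
with faces $0$ and $1\oplus t$. Thus $1+[t]=0$ in the rig $\pi_0|\bar\R|$,
and every element $a$ has the negative $a\cdot[t]$.

(2) For $v\in\Delta^1_q$, let $h_v$ be the strict endomorphism of $Z_q\R$
that fixes $\B_q$ and sends each $x_u$ to $x_{\min(u,v)}$. Checking on
$\B_q$ and on the variables shows that $\theta^*h_v=h_{v\theta}\theta^*$.
The $h_v$ therefore form a simplicial homotopy $Z\R\times\Delta^1\to Z\R$.
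At $v=\underline1$ it is the identity, and at $v=\underline0$ it is the
retraction $\kappa$ onto $\B\subseteq Z\R$. So $\kappa$ is an unstable
equivalence, and by Lemma~\ref{lem:res} so is $\epsilon$.

(3) In degree $q$, the morphism $\sigma$ is that of Lemma~\ref{lem:key} for
$\C=F^q\R_q\sqcup X_q$. Now apply (K2).
\end{proof}

\subsection{Comparison with the Grayson--Quillen model}
Let $\M$ be a symmetric monoidal groupoid. The objects of $(-\M)\M$ are
pairs $(a,b)$ of objects of $\M$. A morphism $(a,b)\to(a',b')$ is an
isomorphism class of triples $(c,\ c\oplus a\to a',\ c\oplus b\to b')$.
Sums are taken coordinatewise, and $\pi_0$ is a group. If translations in
$\M$ are faithful, Quillen's theorem \cite{GQ} says that the functor
$$
j\colon\M\lra(-\M)\M,\qquad a\longmapsto(a,0),
$$
induces the localization at $\pi_0|\M|$ on homology. By (K3),
$\Omega^\infty\Spt j$ is then a homology isomorphism of infinite loop
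spaces, so $j$ is a stable equivalence.

If $\M$ is also a rig category, it acts on $(-\M)\M$ by
$r(a,b)=(r\otimes a,r\otimes b)$. On morphisms one multiplies the whole
triple by $r$ and distributes. This is the module structure meant in the
theorem. It is natural in $\M$, and $j$ is a map of $\M$-modules by way of
the constraints $0\oplus0\cong0\cong r\otimes0$.

\begin{proof}[Proof of part (4)]
Since $\R_q$ is a groupoid, $Z_q\R$ and $\bar\R_q$ are free on groupoids.
They are therefore groupoids with faithful translations. We have a natural
commutative diagram of $Z\R$-modules
$$
\xymatrix{
\R\ar[d]_j&Z\R\ar[l]_{\epsilon}\ar[r]^{\sigma}\ar[d]_j&{\bar\R}\ar[d]^j\\
(-\R)\R&(-Z\R)Z\R\ar[l]\ar[r]&(-\bar\R)\bar\R .
}
$$
The vertical maps are stable equivalences by Quillen's theorem and (K2).
The upper maps are stable equivalences by (2) and (3), and hence so are the
lower ones. For $\bar\R$ and the three lower entries, $\pi_0$ is a group.
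By (K3) we have the required chain
\begin{equation}\label{eq:chain}
\bar\R\we(-\bar\R)\bar\R\ew(-Z\R)Z\R\we(-\R)\R
\end{equation}
of unstable equivalences.
\end{proof}

This proves Theorem~\ref{thm:main} and Addendum~\ref{add:main} for strict
morphisms.

\begin{rem}
One can also stay within bipermutative (resp.~strictly bimonoidal)
categories, in which the constraints for associativity, units, annihilation
and right distributivity are identities. The category $PM\C$ is of this
kind. In the definition of $F\C$, identify expressions that agree modulo
those laws. If $\R$ is of this kind too, then $\hat f$ descends to the
quotient, because identified expressions are joined by constraints that are
identities both in $PM\C$ and in $\R$. The rest of the argument is
unchanged, and all the maps in \eqref{eq:chain} then commute strictly with
sums and with the action.
\end{rem}

\section{Lax morphisms}\label{sec:lax}

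We now allow lax simplicial operators and ask for naturality in lax
morphisms. Two standard devices reduce this to the strict case: the lax
morphism classifier of Blackwell, Kelly and Power \cite{BKP}, and comma
objects for lax morphisms, as studied by Lack \cite{La}. We include the
proofs.

\begin{lem}\label{lem:flat}
Each rig category $\R$ has a lax morphism $\iota\colon\R\to\R^\flat$
through which every lax morphism out of $\R$ factors by a unique strict
morphism. If $\rho\colon\R^\flat\to\R$ is the strict morphism with
$\rho\iota=\id$, there is a natural transformation
$\eta\colon\id\Rightarrow\iota\rho$ with $\eta\iota=\id$. In particular
$\iota$ is an unstable equivalence.
\end{lem}

\begin{proof}
Write $\iota a$ for the generator of $F\R$ given by $a\in\R$. We present
$\R^\flat$ by generators and relations: adjoin to the rig category $F\R$
arrows
$$
\iota a\oplus\iota b\to\iota(a\oplus b),\qquad
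\iota a\otimes\iota b\to\iota(a\otimes b),\qquad
0\to\iota0,\qquad 1\to\iota1,
$$
and impose the equations that make $\iota$ a lax morphism. The universal
property holds by construction, and the objects are still the expressions.

Define $\eta_e\colon e\to\iota\rho e$ by applying the new arrows from the
innermost brackets outwards. The morphisms with respect to which $\eta$ is
natural are closed under composition and inverses. They are closed under
$\oplus$ and $\otimes$ because the new arrows are natural. They include the
morphisms coming from $\R$, and the new arrows, which $\rho$ sends to
identities. Finally they include the constraints. Indeed, naturality of a
constraint reduces this to the case where its arguments have the form
$\iota a$, and that case is one of the imposed equations.
\end{proof}

A lax morphism $f$ determines a strict morphism $f^\flat$ by
$f^\flat\iota=\iota f$, functorially. So if $\R$ has lax simplicial
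operators, then $\R^\flat$ has strict ones, and $\iota$ is a natural
simplicial morphism. To obtain a morphism \emph{to} $\R$ we use a comma
category.

Let $h\colon\A\to\R^\flat$ be a strict morphism, where $\A$ has strict
simplicial operators. In each degree, let $W(h)$ be the category of triples
$(a,r,g\colon ha\to\iota r)$, whose morphisms are the pairs of morphisms in
$\A$ and $\R$ that commute with the maps $g$. The sum of two triples is
$$
\bigl(a\oplus a',\ r\oplus r',\
ha\oplus ha'\xrightarrow{g\oplus g'}\iota r\oplus\iota r'\to\iota(r\oplus r')\bigr),
$$
and $\otimes$, $0$ and $1$ are defined in the same way. Since $\iota$ is
compatible with the constraints, pairs of corresponding constraints are
morphisms of $W(h)$. The axioms hold because $W(h)\to\A\times\R$ is
faithful. Thus $W(h)$ is a rig category in each degree, with strict
projections $\pr_\A$ and $\pr_\R$. A simplicial operator $f$ acts by
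$(a,r,g)\mapsto(fa,fr,f^\flat g)$. This is a lax morphism, whose structure
maps are identities in $\A$ and those of $f$ in $\R$. The same formula
makes $W(h)$ natural in lax morphisms of $\R$ whenever $\A$ and $h$ are.

\begin{lem}\label{lem:comma}
The projection $\pr_\A$ is a degreewise unstable equivalence. If $h$ is an
unstable equivalence, or a degreewise one, then so is $\pr_\R$.
\end{lem}

\begin{proof}
In each degree, $s(a)=(a,\rho ha,\eta_{ha})$ is a section of $\pr_\A$.
Lemma~\ref{lem:flat} gives $\iota\rho(g)\circ\eta_{ha}=g$, so the morphisms
$(\id,\rho g)\colon s(a)\to(a,r,g)$ form a natural transformation
$s\circ\pr_\A\Rightarrow\id$. This proves the first claim. The maps $g$
form a natural transformation $h\circ\pr_\A\Rightarrow\iota\circ\pr_\R$
that commutes with the simplicial operators. The second claim follows,
because $\iota$ is a degreewise unstable equivalence.
\end{proof}

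\begin{proof}[Proof of Theorem~\ref{thm:main} and Addendum~\ref{add:main}
for lax morphisms]
Apply section~\ref{sec:completion} to $\R^\flat$, and form the comma
category of $\epsilon\colon Z(\R^\flat)\to\R^\flat$. By
Lemma~\ref{lem:comma}, the natural diagram
$$
\R\lla W(\epsilon)\xrightarrow{\ \sigma\circ\pr\ }\overline{\R^\flat}
$$
has properties (1)--(3).

For (4), let $\Pi$ be the fundamental groupoid functor, which inverts all
morphisms of a category. It preserves finite products and natural
transformations, hence rig categories and their morphisms. It turns
unstable equivalences into equivalences of categories. Put
$\cG=\Pi\R^\flat$ and $\V=\Pi W(\id_{\R^\flat})$, degreewise. As
$\Pi\R=\R$, Lemma~\ref{lem:comma} gives strict morphisms
$\cG\leftarrow\V\to\R$ that are degreewise equivalences of groupoids. So
$\cG$ has faithful translations, and its simplicial operators are strict.
The strict morphism $\R^\flat\to\cG$ is an unstable equivalence, because
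its composite with $\iota$ is $\Pi\iota$. By (1)--(3) and (K3) it induces
an unstable equivalence $\overline{\R^\flat}\to\bar\cG$. Using
\eqref{eq:chain} for $\cG$, we get the natural chain
$$
\overline{\R^\flat}\we\bar\cG\we(-\bar\cG)\bar\cG\ew(-Z\cG)Z\cG
\we(-\cG)\cG\ew(-\V)\V\we(-\R)\R .
$$
Here $W(\epsilon)$ acts on the first five terms through $Z(\R^\flat)$. It
acts on the last three through the morphism $W(\epsilon)\to\V$ given by
$(z,r,g)\mapsto(\epsilon z,r,g)$. The two actions on $(-\cG)\cG$ coincide,
and the action on $(-\R)\R$ is the one through $\pr_\R$. So this is a chain
of $W(\epsilon)$-modules, as required.
\end{proof}

\end{document}
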